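\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\allowdisplaybreaks
\def\Zb{\mathbb{Z}}\def\Rb{\mathbb{R}}\def\Pb{\mathbb{P}}
\def\Pr{\mathbf{P}}\def\Er{\mathbf{E}}
\def\Dc{\mathcal{D}}\def\Ec{\mathcal{E}}\def\Gc{\mathcal{G}}\def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}}\def\Lc{\mathcal{L}}\def\Rc{\mathcal{R}}\def\Wc{\mathcal{W}}
\def\eps{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\wt}{wt}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cly}[lem]{Corollary}
\numberwithin{equation}{section}
\title{The ballistic phase transition for biased random walks\\ on random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the biased random walk on the random interlacement in $\Zb^d$ at an arbitrary intensity $u>0$. For $d\geq4$ we prove that there is a sharp transition from ballistic to sub-ballistic motion, give a formula for the critical bias and find the displacement exponent above it. For $d=3$ we show that the walk with bias $\beta$ travels a distance $\exp\big((\frac{\pi u}{3\log\beta}+o(1))\frac{\log n}{\log\log n}\big)$ in $n$ steps. The proofs compare the walk with a randomly trapped random walk and use no regeneration structure.
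\end{abstract}

\let\thefootnote\relax\footnote{\textit{MSC2020 subject classifications:} 60K37, 60K35, 60G50, 82C41.}

\section{Introduction}\label{s:int}
In a randomly trapped random walk (RTRW) \cite{BCCR}, a simple random walk is delayed at each site by an independent random trap. When the walk is biased, its behaviour is governed by the tail index $\gamma$ of the holding times. It covers a distance of order $n^\gamma$ in time $n$ if $\gamma<1$, and it is ballistic with non-Gaussian fluctuations of order $n^{1/\gamma}$ if $1<\gamma<2$; the corresponding limit theorems are given in \cite{Bo}. A central aim of the subject, surveyed in \cite{BF}, is to establish this picture on random subgraphs of $\Zb^d$, where the traps are dead ends of the graph. For supercritical Bernoulli percolation the slowdown was predicted in \cite{BD} and confirmed in \cite{BGP,Sz03}. Fribergh and Hammond \cite{FH} proved that the transition is sharp and identified $\gamma$. Anomalous fluctuations were found in \cite{BC}, and the finer geometry of the traps is studied in \cite{FH26}.

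These results on the walk rest on regeneration times, and hence on the independence of the environment. In this paper we treat a graph with strong correlations, the random interlacement of \cite{Sz10}, whose covariances decay like $|x|^{2-d}$. The biased walk on this graph was introduced by Fribergh and Popov \cite{FP}. They showed that it is transient and that, when $d=3$, it moves more slowly than any power of time, whatever the bias. This leaves two basic questions: how far does the walk go when $d=3$, and is there a sharp transition when $d\geq4$? We answer both, for every intensity.

We first define the model. Fix $d\geq3$ and $u>0$. Let $S$ be simple random walk on $\Zb^d$, with law $P_x$ and Green's function $g$. For a finite set $K$ and $x\in K$, let $e_K(x)$ be the probability that $S$ started from $x$ never returns to $K$, and let $\cp(K)=\sum_{x\in K}e_K(x)$. The interlacement is a Poisson process $\omega$ of doubly infinite trajectories modulo time shift, with law $\Pr$ and intensity $u\nu$. Under $\nu$, the trajectories that meet $K$ first do so at $x$ with weight $e_K(x)$. From there the future is a simple random walk, and the past is an independent simple random walk conditioned not to return to $K$. We write $\Ic$ for the set of sites visited by the trajectories, and join nearest neighbours in $\Ic$ by an edge.

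Call $\ell(x):=x\cdot e_1$ the \emph{level} of $x$. For a bias $\beta>1$, give each edge of $\Ic$ the conductance
\[\mu(x,y):=\beta^{\ell(x)\vee\ell(y)},\qquad\text{and put}\qquad\mu(x):=\sum_y\mu(x,y).\]
Under the quenched law $P^\omega_x$, the walk $X$ starts at $x$ and jumps from $y$ to $z$ with probability $\mu(y,z)/\mu(y)$. We write $\Pb(\cdot)=\int P_0^\omega(\cdot)\Pr(\mathrm{d}\omega)$ for the annealed law, with $X\equiv0$ if $0\notin\Ic$, and $\Pb_0:=\Pb(\cdot\,|\,0\in\Ic)$.

A dead end is formed when one trajectory climbs, turns back, and is not touched by any other. To measure the cost of this, call a nearest neighbour path $w$ from $0$ to $0$ a \emph{loop} if it has no vertex of negative level. Its \emph{height} is its largest level, $|w|$ is its number of steps, and $\overline w$ is the set of its vertices together with their neighbours. Define
\begin{equation}\label{e:zeta}
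\wt(w):=(2d)^{-|w|}e^{-u\cp(\overline w)},\qquad W_h:=\sum_{w\text{ of height }h}\wt(w),\qquad\zeta:=-\lim_{h\to\infty}\frac{\log W_h}{h}.
\end{equation}
For $d\geq4$ we show in Lemma \ref{l:loop} that this limit exists, lies in $(0,\infty)$, and is a strictly increasing, concave function of $u$. Set
\[\beta_c:=e^\zeta\qquad\text{and}\qquad\gamma:=\frac{\log\beta_c}{\log\beta}.\]
Our first result shows that $\beta_c$ is the critical bias.

\begin{thm}\label{t:high}
Let $d\geq4$ and $u>0$. The following hold $\Pb_0$-a.s.
\begin{enumerate}
\item If $1<\beta<\beta_c$ then $\displaystyle\liminf_{n\to\infty}\frac{X_n\cdot e_1}{n}>0$.
\item If $\beta\geq\beta_c$ then $\displaystyle\lim_{n\to\infty}\frac{\log(X_n\cdot e_1)}{\log n}=\lim_{n\to\infty}\frac{\log|X_n|}{\log n}=\gamma$. In particular, $X_n/n\to0$ when $\beta>\beta_c$.
\end{enumerate}
\end{thm}

In three dimensions a segment of length $h$ has capacity of order $h/\log h$, so that traps are much cheaper. Here the answer is explicit.

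\begin{thm}\label{t:three}
Let $d=3$, $u>0$ and $\beta>1$. Then, $\Pb_0$-a.s.,
\[\lim_{n\to\infty}\frac{\log\log n}{\log n}\log(X_n\cdot e_1)=\lim_{n\to\infty}\frac{\log\log n}{\log n}\log|X_n|=\frac{\pi u}{3\log\beta}.\]
\end{thm}

The traps are still felt in the ballistic regime. Write $\Lc(x,n)$ for the number of visits of $X$ to $x$ by time $n$.

\begin{thm}\label{t:fluc}
Let $d\geq4$, $u>0$ and $1<\beta<\beta_c$. Then, $\Pb_0$-a.s., $\max_x\Lc(x,n)=n^{1/\gamma+o(1)}$ and, for every $v\in\Rb^d$,
\[\liminf_{n\to\infty}\frac{\log\max_{k\leq n}|X_k-kv|}{\log n}\geq\frac1\gamma.\]
In particular, if $\beta_c^{1/2}<\beta<\beta_c$ then the walk is ballistic, but $n^{-1/2}(X_{\lfloor nt\rfloor}-ntv)_{t\leq1}$ is not tight for any $v$.
\end{thm}

We do not prove that $X_n/n$ converges in the ballistic regime, nor an upper bound on the fluctuations, and at $\beta=\beta_c$ we obtain only the exponent.

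In Section \ref{s:geo} we find the probability of a deep trap. In Section \ref{s:dec} we prove the estimate that takes the place of regeneration. It says that, at all times simultaneously, the proportion of visited sites with a given local property is at most the static probability of that property, up to a polynomial factor in its scale and a negligible error (Proposition \ref{p:dom}). In Section \ref{s:rtrw} we combine this with a spectral estimate and show that the walk visits $O(L)$ sites before reaching level $L$, exactly as an RTRW does. The sub-ballistic regime is treated in Section \ref{s:sbl} and the ballistic regime in Section \ref{s:bal}.

Several ideas come from earlier work. Spectral estimates built from paths that follow the bias appear in \cite{Sz03}, and the device of observing the walk only outside the traps is from \cite{FH}. Conditioning on the endpoints of excursions is the basis of the decoupling inequalities of \cite{PT,AP}. Lemma \ref{l:dec} is a variant of these which has a multiplicative error and applies to non-monotone events. The role of the capacity of thin sets in three-dimensional trapping was identified in \cite{FP}. Sharp estimates governed by the capacity of a tube were obtained in \cite{GRS} for the Gaussian free field and in \cite{Pr} for local uniqueness of interlacements. None of these results is used below. We rely only on standard facts about Poisson processes, simple random walk \cite{LL} and electrical networks \cite{LP}.

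Throughout, $|x|$ is the supremum norm and $B(x,r):=\{y\in\Zb^d:|y-x|\leq r\}$. Constants $c,C\in(0,\infty)$ may depend on $d,u,\beta$, and $\Upsilon$ denotes an a.s.\ finite random variable; all of these may change from line to line. We write $\Rc_n:=\{X_0,\dots,X_n\}$ and $\Delta_L:=\inf\{n:\ell(X_n)=L\}$. To treat all dimensions together, for $h\geq2$ we put
\[\Theta(h):=\zeta h\quad\text{if }d\geq4,\qquad\Theta(h):=\frac{\pi u}{3}\frac{h}{\log h}\quad\text{if }d=3.\]

\section{The geometry of traps}\label{s:geo}
The aim of this section is Proposition \ref{p:trap}, which shows that a trap of depth $h$ has probability at most $e^{-(1-o(1))\Theta(h)}$. Recall that $g(0,x)$ is of order $(1+|x|)^{2-d}$, and is asymptotic to $3/(2\pi\Vert x\Vert_2)$ when $d=3$. Capacity is monotone and subadditive, $\cp(B(0,r))$ is of order $r^{d-2}$, and
\begin{equation}\label{e:hit}
P_x(S\text{ meets }K)=\sum_{y\in K}g(x,y)e_K(y)\leq C\cp(K)\operatorname{dist}(x,K)^{2-d}.
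\end{equation}
For any list of points, with repetitions allowed, the variational formula for capacity gives
\begin{equation}\label{e:var}
\cp(\{x_1,\dots,x_n\})\geq n^2\Big/\sum_{i,j\leq n}g(x_i,x_j).
\end{equation}

\begin{lem}\label{l:cap}
\begin{enumerate}
\item If $K$ meets each of $k$ consecutive levels then $\cp(K)\geq ck$ for $d\geq4$, and $\cp(K)\geq(1-o(1))\frac{\pi k}{3\log k}$ for $d=3$.
\item If $d=3$ and $\rho=k^{o(1)}$ then a box with sides $k,\rho,\rho$ has capacity at most $(1+o(1))\frac{\pi k}{3\log k}$.
\item Let $\sigma$ be a path of length $n$ from $x$ to $y$ and let $\rho\geq1$. The walk $S$ started from $x$ reaches $y$ without leaving the $\rho$-neighbourhood of $\sigma$ with probability at least $e^{-C(n/\rho+\rho)}$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, apply \eqref{e:var} to one point from each level. The denominator is at most $Ck$ if $d\geq4$, and at most $(1+o(1))\frac3\pi k\log k$ if $d=3$.

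For the second, let $J$ be the long axis of the box, extended by $\eps k$ at each end. Every $x$ in the box satisfies $\sum_{y\in J}g(x,y)\geq(1-o(1))\frac3\pi\log k$. Sum this against the equilibrium measure of the box. By \eqref{e:hit} the left side becomes at most $|J|$. Now let $\eps\to0$.

For the third, if $\rho$ is bounded then force $S$ to follow $\sigma$. Otherwise, mark a point of $\sigma$ every $\lfloor\rho/4\rfloor$ steps. By the invariance principle, with probability at least $c$ the walk passes from the $\rho/4$-ball around one marked point to the $\rho/4$-ball around the next while staying within distance $\rho$ of the first. The last $O(\rho)$ steps to $y$ can be forced.
\end{proof}

\begin{lem}\label{l:loop}
\begin{enumerate}
\item If $d\geq4$ then the limit in \eqref{e:zeta} exists, lies in $(0,\infty)$, and is strictly increasing and concave in $u$. Moreover, $W_h\leq Ce^{-\zeta h}$.
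\item Let $d\geq3$ and $\eps>0$. For large $h$ there is a family $\Wc_h$ of loops of height at least $h$ with total weight at least $e^{-(1+\eps)\Theta(h)}$. If $d\geq4$, its members satisfy $|w|\leq C_\eps h$. If $d=3$, they satisfy $\overline w\subset[-1,h+2\rho]\times[-2\rho,2\rho]^2$, where $\rho=\lceil\log^2h\rceil$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d\geq4$. Given loops $w,w'$ of heights $h-1,h'-1$, interrupt $w$ at its first visit to level $h-1$, step up, follow a translate of $w'$, step down and complete $w$. The result is a loop of height $h+h'-1$ from which $w$ and $w'$ can be recovered. Since capacity is subadditive, $a_h:=(2d)^{-2}W_{h-1}$ satisfies $a_{h+h'}\geq a_ha_{h'}$. Fekete's lemma gives the limit and the bound $a_h\leq e^{-\zeta h}$. We have $\zeta<\infty$ because $a_1>0$.

The sum of $(2d)^{-|w|}$ over all loops is at most $g(0,0)$. By Lemma \ref{l:cap}(1), raising $u$ by $t$ multiplies $W_h$ by at most $e^{-cth}$. Hence $\zeta$ is positive and strictly increasing. It is concave since $\log W_h$ is convex in $u$.

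To construct $\Wc_h$, choose $h_0$ and a finite set of loops of height $h_0-1$ whose total weight is at least $(2d)^2e^{-(1+\eps/2)\zeta h_0}$, and stack $\lceil(h+1)/h_0\rceil$ of them as above.

For $d=3$, take the loops that go straight up to $\rho e_1$, run until they first reach $he_1$, run until they first return to $\rho e_1$, and go straight down. We require both runs to stay within distance $\rho$ of the segment $[\rho e_1,he_1]$. By Lemma \ref{l:cap}(3), the sum of $(2d)^{-|w|}$ over these loops is at least $e^{-C(h/\rho+\rho)}=e^{-o(\Theta(h))}$. By Lemma \ref{l:cap}(2), each has $u\cp(\overline w)\leq(1+o(1))\Theta(h)$.
\end{proof}

For an integer $h\geq2$ let $Q_h:=\{x:|\ell(x)|\leq h,\ |x|\leq h^4\}$. We say that $x$ is \emph{$h$-trapped} if $x\in\Ic$ and no path in $\Ic\cap(x+Q_h)$ joins $x$ to level $\ell(x)+h$.

\begin{prp}\label{p:trap}
As $h\to\infty$, $\Pr(0\text{ is $h$-trapped})\leq e^{-(1-o(1))\Theta(h)}$.
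\end{prp}
\begin{proof}
Fix $\eps\in(0,1/4)$ and let $k=\lfloor(1-2\eps)h\rfloor$. Let $S,S'$ be simple random walks from $0$, independent of each other and of $\omega$. The restriction of $\nu$ to trajectories through $0$ is dominated by the law of $(S,S')$. By the Mecke formula, the probability we want is therefore at most $u$ times the probability that $0$ is $h$-trapped in the union of $\Ic$ with the ranges of $S$ and $S'$.

Stop $S$ and $S'$ on leaving the slab $\{-k<\ell<h\}$. Except with probability $Ce^{-ch^2}$, both do so within $h^4/4$ steps. If either then leaves at level $h$, the origin is not trapped. We may thus restrict to the event $\mathsf E$ that both leave at level $-k$ within $h^4/4$ steps. Let $K$ consist of the two stopped paths and their neighbours. Every site of $\Ic\cap K$ is joined to $0$ inside $Q_h$. We condition on $K$.

Split $\omega$ into independent parts $\omega',\omega''$ with intensities $(1-\eps)u$ and $\eps u$. Follow each trajectory of $\omega'$ that meets $K$ for $m=\lfloor h^2/\sqrt{\log h}\rfloor$ steps from its first visit. Call this piece \emph{useful} if it stays within distance $\eps h/2$ of its starting point and has capacity at least $\Theta(h)\log^{1/4}h$. Since $E_0[g(0,S_n)]\leq C(1+n)^{1-d/2}$, the mean of $\sum_{i,j\leq m}g(S_i,S_j)$ is at most $Cm^{3/2}$ for $d=3$ and at most $Cm\log m$ for $d\geq4$. By \eqref{e:var} and Markov's inequality, a piece is useful with probability $1-o(1)$. So, for large $h$, there is no useful piece with probability at most $e^{-(1-2\eps)u\cp(K)}$.

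Suppose that there is a useful piece $K'$. If it reaches level $h$ then $0$ is not trapped. Otherwise it lies in $Q_h$, at levels at least $-h+\eps h$. Each trajectory of $\omega''$ that meets $K'$ then goes on to reach level $h$ before level $-h$, and within $h^4/4$ steps, with probability at least $\eps/3$. Again $0$ is then not trapped. The probability that no trajectory does this is at most $\exp(-\frac13\eps^2u\Theta(h)\log^{1/4}h)$. Combining these bounds with Jensen's inequality gives
\begin{equation}\label{e:Z}
\Pr(0\text{ is $h$-trapped})\leq uZ^{1-2\eps}+Ce^{-c\eps^2\Theta(h)\log^{1/4}h},\qquad\text{where }Z:=E\big[e^{-u\cp(K)};\mathsf E\big].
\end{equation}

It remains to show that $Z\leq e^{-(1-o(1))\Theta(k)}$, since we can then let $\eps\to0$. For $d=3$ this follows from Lemma \ref{l:cap}(1). For $d\geq4$, write $Z=\sum Z(z,z')$ according to the endpoints $z,z'$ of the stopped paths. By Cauchy--Schwarz, $Z^2\leq h^C\sum Z(z,z')^2$. Given two pairs of paths with the same endpoints, reflect the second pair in the hyperplane $\{\ell=-k\}$. The four paths join to form a closed path of length at most $h^4$ that visits levels $0$ and $-2k$. Re-root it at its first lowest vertex and translate that vertex to $0$. This gives a loop of height at least $2k$, whose weight is at least the product of the contributions of the two pairs to $Z$. A loop arises in at most $h^C$ ways, since the four paths are determined by four cutting times. Hence
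\[Z^2\leq h^C\sum_{j\geq2k}W_j\leq h^Ce^{-2\zeta k}.\qedhere\]
\end{proof}

Let $A_i(x)$ be the event that some site of $B(x,i^5)$ is $i$-trapped. It depends only on $\Ic\cap B(x,2i^5)$, and
\begin{equation}\label{e:Ai}
\Pr(A_i(x))\leq e^{-(1-o(1))\Theta(i)}.
\end{equation}
The \emph{depth} $\Dc(x)$ is the largest $i\geq2$ for which $A_i(x)$ occurs, with $\Dc(x)=1$ if there is none. It is a.s.\ finite by \eqref{e:Ai}.

\section{The environment along the range}\label{s:dec}
In this section we show that the walk does not meet deep sites much more often than \eqref{e:Ai} suggests. Subsection \ref{s:bri} describes the interlacement in a region given the configuration outside it, and Subsection \ref{s:dom} applies this along the path of the walk.

\subsection{Bridges}\label{s:bri}
Let $V$ be a box, a union of non-adjacent boxes, or a half-space $\{\ell>j\}$. A \emph{bridge} in $V$ is a finite path with at least two steps whose first and last vertices are outside $V$ and whose other vertices are in $V$. Its \emph{ends} are its first and last edges. Let $M(a,b)\leq1$ be the sum of $(2d)^{-|\sigma|}$ over the bridges $\sigma$ with ends $(a,b)$.

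Let $\Gc_V$ be the $\sigma$-field generated by the trajectories of $\omega$ after all their bridges in $V$ have been erased, apart from the ends. We use two consequences of the Markov property of $\nu$.
\begin{itemize}
\item Given $\Gc_V$, the bridges are independent, and one with ends $(a,b)$ equals $\sigma$ with probability $(2d)^{-|\sigma|}/M(a,b)$.
\item The $\nu$-integral of the number of traversals of a finite path $\sigma$ is $(2d)^{-|\sigma|}$, and after a marked traversal the trajectory continues as a simple random walk.
\end{itemize}

The \emph{core} of a path that meets a finite set $K$ is the part between its first and last visits to $K$. Under $\nu$, a core $\chi$ from $x$ to $y$ has measure
\[\nu_K(\chi):=e_K(x)(2d)^{-|\chi|}e_K(y),\]
and $\nu_K$ has total mass $\cp(K)$. Let $p_K(a,b)$ be the probability that a bridge with ends $(a,b)$ meets $K$. Let $H(x,a)$ be the probability that $S$ started from $x$ leaves $V$ through the edge $a$, and put
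\[q_z(a,b):=\frac{H(z,a)H(z,b)}{M(a,b)}.\]

\begin{lem}\label{l:bri}
There are $c_0,C_0>0$ with the following property. Let $B(z,D)\subset V$ and $K\subset B(z,r)$ with $1\leq r\leq c_0D$, and set $\delta=C_0\sqrt{r/D}$. Then $\delta\leq1/2$ and, for all ends $(a,b)$,
\begin{enumerate}
\item the bridge has core $\chi$ with probability at most $(1+\delta)q_z(a,b)\nu_K(\chi)$;
\item $(1-\delta)q_z(a,b)\cp(K)\leq p_K(a,b)\leq(1+\delta)q_z(a,b)\cp(K)$;
\item $q_z(a,b)\leq CD^{2-d}p_{B(z,c_0D)}(a,b)\leq CD^{2-d}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\in K$, let $f_a(x)$ be the probability that $S$ started from $x$ leaves $V$ through $a$ before returning to $K$. Put $s=\sqrt{rD}$. The difference estimate for non-negative harmonic functions gives
\[H(y,a)=(1+O(s/D))H(z,a)\qquad\text{for }|y-z|\leq s+1.\]
From outside $B(z,s)$, the walk meets $K$ with probability $O(r/s)$. So from $x$ it leaves $B(z,s)$ before returning to $K$ with probability at most $(1+O(r/s))e_K(x)$. Therefore
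\[f_a(x)\leq\big(1+O(\sqrt{r/D})\big)e_K(x)H(z,a).\]
Reversing the initial segment of the bridge, a core $\chi$ from $x$ to $y$ has probability at most $f_a(x)(2d)^{-|\chi|}f_b(y)/M(a,b)$. This proves the first part, and summing over $\chi$ gives the upper bound in the second.

For the lower bound, note that $M(a,b)p_K(a,b)=\sum_{x\in K}f_a(x)H(x,b)$. Splitting a walk that enters through $a$ at its last visit to $K$ before it leaves $V$, we obtain
\[\sum_{x\in K}f_a(x)=\sum_{y\in K}H(y,a)P_y(S\text{ leaves $V$ before returning to }K)\geq\sum_{y\in K}H(y,a)e_K(y).\]
The difference estimate completes the second part. The third is the second applied to $K=B(z,c_0D)$.
\end{proof}

\begin{lem}\label{l:con}
Let $\varphi$ be a function of the ends of a bridge with $0\leq\varphi\leq\alpha$. Suppose that, for $S$ started from any point outside $V$, the sum of $\varphi$ over the bridges of $S$ has mean at most $\alpha$. Let $\Phi$ be the sum of $\varphi$ over the bridges of $\omega$, and suppose that $\Er[\Phi]<\infty$. Then, for $|\theta|\leq c/\alpha$,
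\[\log\Er[e^{\theta\Phi}]\leq(\theta+C\alpha\theta^2)\Er[\Phi].\]
\end{lem}
\begin{proof}
The sum along $S$ exceeds $2\alpha$ with probability at most $1/2$, and it overshoots by at most $\alpha$. By the strong Markov property it exceeds $3k\alpha$ with probability at most $2^{-k}$.

Let $\varphi_i$ be the successive values along a trajectory, and put $T=\sum_i\varphi_i$ and $T_i=\sum_{j\geq i}\varphi_j$. By telescoping,
\[e^{\theta T}-1-\theta T\leq|\theta|\sum_i\varphi_i(e^{|\theta|T_i}-1).\]
After a marked bridge the trajectory is a simple random walk. By the tail bound above, the $\nu$-integral of the right side is therefore at most $C\alpha\theta^2\int T\,\mathrm{d}\nu$. The exponential formula for Poisson processes gives the result.
\end{proof}

We say that an event has \emph{scale} $r$ if it is determined by the family of bridges of $\omega$ in $B(0,r)$. For instance, $A_i(0)$ has scale $2i^5$.

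\begin{lem}\label{l:dec}
Let $r$ be large, $R=r^{10d}$ and $V=B(0,R)$. There is an event $G_r$, determined by the ends of the bridges in $V$, such that $\Pr(G_r^c)\leq e^{-\sqrt R}$ and, for every event $A$ of scale $r$,
\[\Pr(A\,|\,\Gc_V)\leq2\Pr(A)+e^{-r}\qquad\text{on }G_r.\]
\end{lem}
\begin{proof}
Let $q_i$ be the value of $q_0$ at the ends of the $i$th bridge in $V$. Put $\eta=R^{-1/5}$ and $G_r:=\{|\sum_iq_i-u|\leq\eta\}$. We have
\[\Er\Big[\sum_iq_i\Big]=u\sum_{a,b}H(0,a)H(0,b)=u.\]
Decreasing $c_0$ if necessary, $S$ meets $B(0,c_0R)$ with probability at most $1/2$ from any point outside $V$. So on average at most one of its bridges meets this box. By Lemma \ref{l:bri}(3), Lemma \ref{l:con} applies with $\alpha=CR^{2-d}$. Taking $\theta=\pm c\eta/\alpha$ gives $\Pr(G_r^c)\leq2\exp(-c\eta^2R^{d-2})\leq e^{-\sqrt R}$.

Let $K=B(0,r+1)$, let $p_i$ be the conditional probability that the $i$th bridge meets $K$, and let $N$ be the number of bridges that do so. In Lemma \ref{l:bri} we have $\delta\leq\eta$. Hence $p_i\leq\eta$ and, on $G_r$, $|\sum_ip_i-u\cp(K)|\leq C\eta\cp(K)$. The event $A$ is a symmetric function of the cores with respect to $K$. Summing over the sets of $n$ bridges that meet $K$, we find that on $G_r$
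\begin{align*}
\Pr(A,N=n\,|\,\Gc_V)&\leq e^{-\sum_ip_i+n\eta}\frac{\big((1+\eta)\sum_iq_i\big)^n}{n!}\nu_K^{\otimes n}(A)\\
&\leq e^{C\eta(\cp(K)+n)}\cdot e^{-u\cp(K)}\frac{u^n}{n!}\nu_K^{\otimes n}(A).
\end{align*}
For $n\leq r^d$ the first factor is at most $2$, since $\eta=r^{-2d}$. The remaining factors sum over $n$ to $\Pr(A)$. Finally, $\Pr(N>r^d\,|\,\Gc_V)\leq\exp(2\sum_ip_i-r^d)\leq e^{-r}$ on $G_r$.
\end{proof}

\subsection{Counting visited sites}\label{s:dom}
For an event $A$, write $A(x)$ for its translate by $x$.

\begin{prp}\label{p:dom}
There is $C$ such that, for large $r$ and every event $A$ of scale $r$, with $\Pb$-probability at least $1-r^{-2}$,
\[\#\{x\in\Rc_n:A(x)\text{ occurs}\}\leq r^C\big(\Pr(A)+e^{-r}\big)|\Rc_n|\qquad\text{for all }n\geq0.\]
\end{prp}
\begin{proof}
Let $R=r^{10d}$ and $p=2\Pr(A)+e^{-r}$. Fix a coset of $(2R+3)\Zb^d$, and let $V$ be the union of the boxes $B(z,R)$ over $z$ in this coset. Given $\Gc_V$, the families of bridges in different boxes are independent.

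The larger boxes $B(z,R+1)$ partition $\Zb^d$. Let $z_1,z_2,\dots$ be their centres in the order in which $X$ enters them. Until $X$ enters $B(z,R+1)$, its transitions do not depend on the bridges in $B(z,R)$. Condition on $\Gc_V$, on the path up to its entrance into the $k$th box, and on the bridges in the earlier boxes. The bridges in $B(z_k,R)$ then still have their conditional law given $\Gc_V$. By Lemma \ref{l:dec}, the indicators $\xi_k$ of $A(z_k)\cap G_r(z_k)$ are thus dominated by an i.i.d.\ Bernoulli sequence with parameter $p\wedge1$. The averages of such a sequence form a reversed martingale, so
\[\Pb\big(\xi_1+\dots+\xi_k>tk\text{ for some }k\big)\leq p/t.\]
At most $|\Rc_n|$ boxes are entered by time $n$. Take $t=(2R+3)^dr^3p$ and sum over the $(2R+3)^d$ cosets. With probability at least $1-r^{-3}$,
\begin{equation}\label{e:one}
\#\{x\in\Rc_n:A(x)\cap G_r(x)\text{ occurs}\}\leq r^C\big(\Pr(A)+e^{-r}\big)|\Rc_n|\qquad\text{for all }n.
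\end{equation}

The event $G_r^c$ has scale $R$, so we may iterate. Put $r_0=r$, $r_{k+1}=r_k^{10d}$, $A^{(0)}=A$ and $A^{(k+1)}=G_{r_k}^c$. Then $A^{(k)}$ has scale $r_k$, and $\Pr(A^{(k)})\leq e^{-\sqrt{r_k}}$ for $k\geq1$. For each $x$, a.s.\ only finitely many of the $A^{(k)}(x)$ occur. So if $A(x)$ occurs then $A^{(k)}(x)\cap G_{r_k}(x)$ occurs for some $k$. Apply \eqref{e:one} to each $A^{(k)}$ and sum over $k$. The result follows because $\sum_{k\geq0}r_k^{-3}\leq r^{-2}$ and $\sum_{k\geq1}2r_k^Ce^{-\sqrt{r_k}}\leq e^{-r}$ for large $r$.
\end{proof}

Applying this to the events $A_i(0)$, and using \eqref{e:Ai} and Borel--Cantelli, gives the following.

\begin{cly}\label{c:dom}
Let $\eps\in(0,1)$. There is a.s.\ a finite $i_0$ such that, for all $i\geq i_0$ and $n\geq0$,
\[\#\{x\in\Rc_n:\Dc(x)=i\}\leq e^{-(1-\eps)\Theta(i)}|\Rc_n|.\]
In particular, $\Rc_n$ has no site of depth $i\geq i_0$ with $(1-\eps)\Theta(i)>\log|\Rc_n|$.
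\end{cly}

\section{The walk as a randomly trapped random walk}\label{s:rtrw}
We now show that the walk has the two features of a biased RTRW: it visits $O(L)$ sites before reaching level $L$, and it spends a time at most about $\beta^{\Dc(x)}$ at each site $x$. From here on we work under $\Pb_0$.

Let $G^\omega$ be the Green's function of $X$, and let $\Ec(f)=\sum_e\mu(e)(\nabla f(e))^2$ be its Dirichlet form. Note that $\beta^{\ell(x)}\leq\mu(x)\leq2d\beta^{\ell(x)+1}$ for $x\in\Ic$. Put $F_h:=\{x\in\Ic:\Dc(x)\leq h\}$. For a finite set $U$ and $x,y\in F_h\cap U$, let $\Gamma(x,y)$ be the probability that the next visit of $X$ to $F_h$, starting from $x$, is at $y$ and occurs before $X$ leaves $U$. The kernel $\Gamma$ is self-adjoint on $L^2(F_h\cap U,\mu)$.

\begin{lem}\label{l:gap}
There is $C$ such that, with $\Lambda_h:=Ch^{9d}\beta^h$, a.s.\ for all $h\geq1$, finite $U$ and $x\in\Ic$,
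\[\Vert\Gamma\Vert\leq1-\Lambda_h^{-1}\qquad\text{and}\qquad G^\omega(x,x)\leq\Lambda_{\Dc(x)}.\]
\end{lem}
\begin{proof}
Let $x\in F_h$. For $j\geq1$, no site of $B(x,(h+j)^5)$ is $(h+j)$-trapped. We can therefore build an infinite path from $x$ out of self-avoiding pieces $\sigma_1,\sigma_2,\dots$, where $\sigma_j$ climbs $h+j$ levels inside a translate of $Q_{h+j}$ centred at its starting point. Inductively, $\sigma_j$ lies in $B(x,(h+j)^5)$. It has at most $C(h+j)^{4d}$ edges, and its levels are at least
\[\ell(x)+\sum_{1\leq i<j}(h+i)-(h+j)\geq\ell(x)-h-2+j.\]
For $f$ of finite support, Cauchy--Schwarz along this path gives
\begin{align*}
f(x)^2&\leq\Big(\sum_j\sum_{e\in\sigma_j}\frac{\beta^{j/2}}{\mu(e)}\Big)\Big(\sum_j\beta^{-j/2}\sum_{e\in\sigma_j}\mu(e)(\nabla f(e))^2\Big)\\
&\leq\frac{Ch^{4d}\beta^h}{\mu(x)}\sum_j\beta^{-j/2}\sum_{e\in\sigma_j}\mu(e)(\nabla f(e))^2.
\end{align*}
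A given edge lies in the $j$th piece of at most $C(h+j)^{5d}$ sites $x$. Summing over $x$ yields
\begin{equation}\label{e:hardy}
\sum_{x\in F_h}\mu(x)f(x)^2\leq\Lambda_h\Ec(f).
\end{equation}

By the Dirichlet principle, $G^\omega(x,x)=\sup_f\mu(x)f(x)^2/\Ec(f)$, which gives the second claim. Next, let $f$ be a function on $F_h\cap U$. Extend it by zero outside $U$ and harmonically to the rest of $\Ic\cap U$. The extension has energy $\langle f,(I-\Gamma)f\rangle_\mu$, so by \eqref{e:hardy} the top eigenvalue of $\Gamma$ is at most $1-\Lambda_h^{-1}$. This eigenvalue equals $\Vert\Gamma\Vert$ since $\Gamma$ has non-negative entries.
\end{proof}

Let $U_L:=\{x:|\ell(x)|<L,\ |x|<L^2\}$, and let $\tau_L$ be the exit time of $X$ from $U_L$.

\begin{prp}\label{p:range}
Almost surely, for all large $L$, we have $\tau_L=\Delta_L$ and $|\Rc_{\Delta_L}|\leq\Upsilon L$. Moreover,
\begin{equation}\label{e:inv}
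L/2\leq\ell(X_n)\leq|X_n|\leq\Upsilon L\qquad\text{whenever }\Delta_L\leq n<\Delta_{L+1}.
\end{equation}
\end{prp}
\begin{proof}
Fix $h$ and take $U=U_L$ in Lemma \ref{l:gap}. For $x\in F_h\cap U_L$, the probability of $m$ further visits to $F_h$ before $\tau_L$ is
\[\sum_y\Gamma^m(x,y)\leq\Vert\Gamma\Vert^m\sqrt{\mu(\Ic\cap U_L)/\mu(x)}\leq CL^d\beta^Le^{-m/\Lambda_h}.\]
By Borel--Cantelli, a.s.\ for every $h$ and all sufficiently large $L$, there are at most $C\Lambda_hL$ visits to $F_h$ before $\tau_L$. By Corollary \ref{c:dom} there is a random $h$ such that, for every $n$, at least half of the sites of $\Rc_n$ belong to $F_h$. Hence $|\Rc_{\tau_L}|\leq\Upsilon L$. For large $L$, this excludes an exit through the lateral sides of $U_L$.

By \eqref{e:Ai}, a.s.\ for large $L$, every site of $U_L$ has depth at most $\sqrt L$. Let $z\in\Ic\cap U_L$, and let $y\in\Ic$ satisfy $\ell(y)\leq\ell(z)-L/4$. Reversibility gives
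\[P_z^\omega(X\text{ visits }y)\leq G^\omega(z,y)=G^\omega(y,z)\frac{\mu(y)}{\mu(z)}\leq C\Lambda_{\lfloor\sqrt L\rfloor}\beta^{-L/4}.\]
Sum over $z$ and over $y\in B(0,L^2)$, and apply Borel--Cantelli. For large $L$, the level of $X$ does not drop by $L/4$ from an earlier value up to time $\tau_L$. Thus $\tau_L=\Delta_L$. The lower bound in \eqref{e:inv} follows by applying this with $L+1$, and the upper bound follows from $|X_n|\leq|\Rc_n|$.
\end{proof}

\begin{lem}\label{l:hold}
Almost surely, $\Lc(x,n)\leq\Upsilon\Lambda_{\Dc(x)}\log(1+|\Rc_n|)$ for all $n$ and $x\in\Rc_n$.
\end{lem}
\begin{proof}
Let $x_i$ be the $i$th distinct site visited. Given $\omega$ and the path up to its first visit to $x_i$, the total number of visits to $x_i$ is geometric with mean $G^\omega(x_i,x_i)$. It exceeds $1+3G^\omega(x_i,x_i)\log(i+1)$ with probability at most $(i+1)^{-3}$. The result follows from Borel--Cantelli and Lemma \ref{l:gap}.
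\end{proof}

\section{Sub-ballistic regime}\label{s:sbl}
In this section we prove Theorem \ref{t:three} and the second part of Theorem \ref{t:high}. Section \ref{s:rtrw} gives an upper bound on $\Delta_L$, so the main task is to show that the walk does fall into deep traps. We do this by building a trap immediately ahead of it.

Write $\Gc_j:=\Gc_{\{\ell>j\}}$. These $\sigma$-fields increase with $j$, and $\Gc_j$ determines $\Ic\cap\{\ell\leq j\}$. Call a vertex set $T\subset\Ic$ a \emph{dead end at $y$} of size $h$ if there is an integer $s$ with $1\leq s\leq h/\log^2h$ such that, with $y'=y+se_1$,
\begin{itemize}
\item the segment from $y+e_1$ to $y'$ lies in $\Ic$;
\item $T$ is connected, contains $y'$, and lies in $B(y,h^2-1)\cap\{\ell\geq\ell(y')\}$;
\item $T$ reaches level $\ell(y')+h$, and the only edge of $\Ic$ that leaves $T$ is $\{y',y'-e_1\}$.
\end{itemize}

\begin{lem}\label{l:build}
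Let $\eps\in(0,1)$ and $J<\infty$. For large $h$ and each site $y$, there is an event $\mathsf G(y)\in\Gc_{\ell(y)}$ with $\Pr(\mathsf G(y)^c)\leq e^{-J\Theta(h)}$ on which
\[\Pr\big(\text{there is a dead end at $y$ of size }h\,\big|\,\Gc_{\ell(y)}\big)\geq e^{-(1+4\eps)\Theta(h)}.\]
\end{lem}
\begin{proof}
Put $j=\ell(y)$, $V=\{\ell>j\}$, $s=\lfloor h/\log^2h\rfloor$ and $y'=y+se_1$. For $w$ in the family $\Wc_h$ of Lemma \ref{l:loop}, let $K_w=y'+\overline w$. We have $\cp(K_w)\leq C_\eps\Theta(h)$.

We first claim that there is $\alpha_h\to0$ such that, uniformly in $w$,
\begin{equation}\label{e:alpha}
\sup_{a,b}p_{K_w}(a,b)\leq\alpha_h\qquad\text{and}\qquad\sup_{x\notin V}P_x(S\text{ meets }K_w)\leq\alpha_h.
\end{equation}
Cover $K_w$ by pieces, each small enough for Lemma \ref{l:bri} to apply. By that lemma and \eqref{e:hit}, a piece $K$ contributes at most $C\cp(K)\operatorname{dist}(K,V^c)^{2-d}$ to either quantity. For $d\geq4$ we use single sites and obtain $C_\eps hs^{2-d}\to0$. For $d=3$ we cut the tube that contains $K_w$ into boxes of length $\lfloor cs\rfloor$. By Lemma \ref{l:cap}(2), the $k$th box contributes at most $C/(k\log h)$. There are $O(\log^2h)$ boxes, so the total is $O(\log\log h/\log h)$. This proves \eqref{e:alpha}.

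Let $\Phi_w$ be the sum of $p_{K_w}$ over the bridges of $\omega$ in $V$. By \eqref{e:alpha}, Lemma \ref{l:con} applies with $\alpha=2\alpha_h$, and $\Er[\Phi_w]\leq u\cp(K_w)/(1-\alpha_h)$. Call $w$ \emph{admissible} if $\Phi_w\leq u\cp(K_w)+\eps\Theta(h)$. Taking $\theta=\alpha_h^{-1/2}$, we see that for large $h$
\[\Pr(w\text{ is not admissible})\leq\exp\big(-\tfrac12\eps\alpha_h^{-1/2}\Theta(h)\big).\]

Let $\mathsf G(y)$ be the event that both of the following hold.
\begin{enumerate}
\item[(a)] The admissible loops carry at least half of the weight of $\Wc_h$.
\item[(b)] For some $x\in B(y,h)$ of level $j$, there is a bridge with both ends equal to $\{x,x+e_1\}$.
\end{enumerate}
By Markov's inequality, (a) fails with probability at most twice the bound above. By \eqref{e:var}, the set of possible sites $x$ in (b) has capacity at least $ch^{d-2}$. A trajectory that meets this set makes the steps $e_1,-e_1$ next with probability $(2d)^{-2}$. So (b) fails with probability at most $e^{-ch^{d-2}}$. Hence $\Pr(\mathsf G(y)^c)\leq e^{-J\Theta(h)}$ for large $h$.

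On $\mathsf G(y)$, select a bridge as in (b) using only $\Gc_j$. Call a path a \emph{link} if it goes from $x$ to $y+e_1$, stops on first arriving there, and has all its vertices after the first at levels in $[j+1,j+s-2]$. The sum of $(2d)^{-|\sigma|}$ over links is at least $e^{-C\sqrt h}$. To see this, with $\rho=\lceil\sqrt h\rceil$, climb $\rho+1$ steps, cross horizontally using Lemma \ref{l:cap}(3), and descend $\rho$ steps.

For admissible $w$, consider the following event. The selected bridge follows a link, climbs straight to $y'$, follows $y'+w$, descends straight to $y+e_1$, and follows a reversed link. All the other bridges avoid $K_w$. Using $M\leq1$ for the selected bridge and \eqref{e:alpha} for the others, this event has conditional probability at least
\[e^{-Cs}(2d)^{-|w|}e^{-(1+\alpha_h)\Phi_w}\geq e^{-Cs-2\eps\Theta(h)}\wt(w).\]
These events are disjoint, since $y'+w$ is the part of the selected bridge at levels at least $j+s$. On each of them, $\Ic\cap K_w$ consists of the vertices of $y'+w$ and the site $y'-e_1$. So the vertices of $y'+w$ form a dead end at $y$. Summing over admissible $w$, and using $s=o(\Theta(h))$, completes the proof.
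\end{proof}

For $\eps\in(0,1)$, let $h_\eps(L)$ be the largest integer $h$ with $(1+6\eps)\Theta(h)\leq\log L$.

\begin{prp}\label{p:low}
Let $d\geq3$, $\beta>1$ and $\eps\in(0,1)$. Almost surely, for all large $L$,
\[\max_x\Lc(x,\Delta_L)\geq\tfrac12\beta^{h_\eps(L)}.\]
\end{prp}
\begin{proof}
Write $h=h_\eps(L)$. Suppose that the walk is at $y\in\Ic$ and that $T$ is a dead end at $y$ of size $h$. Let $t$ be a highest vertex of $T$. The walk climbs straight to $y'$ with probability at least $(2d\beta)^{-s}$. Every edge of $T$ has conductance at least that of the entrance edge. Hence the walk then reaches $t$ before leaving $T$ with probability at least $1/(1+|T|)$. An excursion from $t$ leaves $T$ with probability at most $\mu(y',y'-e_1)/\mu(t)\leq\beta^{-h}$. Altogether, with probability at least $e^{-\eps\Theta(h)}$, the walk visits $t$ at least $\beta^h/2$ times before reaching level $\ell(y)+h^2$.

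Let $j_k=kh^2$, and let $\Hc_k$ be generated by $\Gc_{j_k}$ and the path of $X$ up to time $\Delta_{j_k}$. Call attempt $k$ a \emph{success} if some site is visited at least $\beta^h/2$ times between $\Delta_{j_k}$ and $\Delta_{j_{k+1}}$. This event belongs to $\Hc_{k+1}$. The path up to $\Delta_{j_k}$ uses only $\Ic\cap\{\ell\leq j_k\}$. Given $\Hc_k$, the bridges above level $j_k$ therefore have their conditional law given $\Gc_{j_k}$. By Lemma \ref{l:build}, on $\mathsf G(X_{\Delta_{j_k}})$ the attempt succeeds with conditional probability at least $e^{-(1+5\eps)\Theta(h)}$.

The probability that $\mathsf G(X_{\Delta_{j_k}})$ holds and attempt $k$ fails for every $k<\lfloor L/h^2\rfloor$ is thus at most
\[\exp\big(-\lfloor L/h^2\rfloor e^{-(1+5\eps)\Theta(h)}\big)\leq\exp(-L^{c\eps}),\]
which is summable in $L$. Take $J$ large in Lemma \ref{l:build}. Then, a.s.\ for large $L$, the event $\mathsf G(y)$ holds for every $y\in B(0,L^2)$. By Proposition \ref{p:range}, the walk stays in this box until $\Delta_L$. Borel--Cantelli now gives the result.
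\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}(2) and Theorem \ref{t:three}]
Fix $\eps\in(0,1)$, and let $h^+$ be the largest integer with $(1-\eps)\Theta(h^+)\leq\log|\Rc_{\Delta_L}|$. Recall that $L\leq|\Rc_{\Delta_L}|\leq\Upsilon L$. By Corollary \ref{c:dom}, Lemma \ref{l:hold} and Proposition \ref{p:low}, a.s.\ for large $L$,
\begin{equation}\label{e:both}
\tfrac12\beta^{h_\eps(L)}\leq\Delta_L+1\leq\Upsilon L\log L\Big(1+\sum_{2\leq i\leq h^+}i^{9d}\beta^ie^{-(1-\eps)\Theta(i)}\Big).
\end{equation}

Let $d\geq4$ and $\gamma\leq1$. The terms of the sum are then increasing in $i$. So the right side of \eqref{e:both} is $L^{1/((1-\eps)\gamma)+o(1)}$, while the left side is $L^{1/((1+6\eps)\gamma)+o(1)}$. Letting $\eps\to0$ gives $\log\Delta_L/\log L\to1/\gamma$, and \eqref{e:inv} turns this into the statement of the theorem.

Let $d=3$. Both $(1+6\eps)h_\eps(L)$ and $(1-\eps)h^+$ are asymptotic to $\frac{3}{\pi u}\log L\log\log L$. The logarithm of the right side of \eqref{e:both} is at most $h^+\log\beta+O(\log L)$. Hence
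\[\log\Delta_L=(1+o(1))\frac{3\log\beta}{\pi u}\log L\log\log L.\]
For $\Delta_L\leq n<\Delta_{L+1}$, this gives $\log\log n=(1+o(1))\log\log L$. Therefore
\[\log L=(1+o(1))\frac{\pi u}{3\log\beta}\frac{\log n}{\log\log n},\]
and we conclude with \eqref{e:inv}.
\end{proof}

\section{Ballistic regime}\label{s:bal}
In this section $d\geq4$ and $1<\beta<\beta_c$. The upper bound in \eqref{e:both} is then of order $L\log L$, and it remains to remove the logarithm.

\begin{proof}[Proof of Theorem \ref{t:high}(1)]
By \eqref{e:inv} it suffices to show that $\Delta_L\leq\Upsilon L$. Choose $\eps$ with $(1-\eps)\zeta>\log\beta$, and put $h=\lfloor\sqrt{\log L}\rfloor$. By Corollary \ref{c:dom} and Proposition \ref{p:range}, a.s.\ for large $L$,
\begin{equation}\label{e:sums}
\sum_{x\in\Rc_{\Delta_L}}\Lambda_{\Dc(x)}\leq\Upsilon L\qquad\text{and}\qquad\sum_{x\in\Rc_{\Delta_L}\setminus F_h}\Lambda_{\Dc(x)}\leq\Upsilon e^{-ch}L.
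\end{equation}
By Lemma \ref{l:hold}, the time spent outside $F_h$ before $\Delta_L$ is at most $\Upsilon e^{-ch}L\log L=o(L)$.

To bound the time spent in $F_h$, we work under $P_0^\omega$ with the walk stopped at $\tau_L$. Let $m=\lceil L^{1/10}\rceil$. Let $x_1,x_2,\dots$ be the distinct sites of $F_h\cap U_L$ in the order in which they are visited, and let $t_i$ be the time of the first visit to $x_i$. Among the $m$ consecutive visits to $F_h\cap U_L$ that begin at time $t_i$, let $\xi_i$ be the number that are at $x_i$. If $x_i$ does not exist, set $t_i=\tau_L$ and $\xi_i=0$.

By Lemma \ref{l:gap}, the probability that some $x_i$ is visited again after these $m$ visits is at most
\[\sum_{x\in F_h\cap U_L}\sum_{k\geq m}\Gamma^k(x,x)\leq|U_L|\Lambda_he^{-m/\Lambda_h}.\]
This is summable in $L$ because $\Lambda_h=L^{o(1)}$. So, for large $L$, the time spent in $F_h$ before $\tau_L$ equals $\sum_i\xi_i$. Also, by Proposition \ref{p:range}, $\xi_i=0$ for $i>L^{11/10}$.

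Let $\bar\xi_i$ be the conditional mean of $\xi_i$ given the path up to time $t_i$. Then $\bar\xi_i\leq G^\omega(x_i,x_i)\leq\Lambda_{\Dc(x_i)}$ when $x_i$ exists, and $\bar\xi_i=0$ otherwise. The variable $\xi_i$ is at most $m$ and is determined by time $t_{i+m}$. In each residue class of $i$ modulo $m$, the terms $\xi_i-\bar\xi_i$ are therefore martingale differences bounded by $m$. Each class contains at most $L+1$ indices $i\leq L^{11/10}$. Azuma's inequality gives
\[P_0^\omega\Big(\sum_{i\leq L^{11/10}}(\xi_i-\bar\xi_i)>L\Big)\leq m\exp\Big(-\frac{(L/m)^2}{2(L+1)m^2}\Big)\leq me^{-cL^{3/5}}.\]
By Borel--Cantelli and \eqref{e:sums}, $\sum_i\xi_i\leq L+\sum_i\bar\xi_i\leq\Upsilon L$ for large $L$. Since $\tau_L=\Delta_L$ eventually, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fluc}]
By Corollary \ref{c:dom}, for large $n$, every site of $\Rc_n$ has depth at most $\log(n+1)/((1-\eps)\zeta)$. Lemma \ref{l:hold} then gives $\max_x\Lc(x,n)\leq n^{1/((1-\eps)\gamma)+o(1)}$. Conversely, $\Delta_L\leq n$ for $L=\lfloor n/\Upsilon\rfloor$, so Proposition \ref{p:low} gives $\max_x\Lc(x,n)\geq n^{1/((1+6\eps)\gamma)-o(1)}$. Letting $\eps\to0$ proves the first claim.

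It follows that there are times $k<k'\leq n$ with $X_k=X_{k'}$ and $k'-k\geq n^{1/\gamma-o(1)}$. Between these times, $X_i-iv$ changes by $(k'-k)|v|$ in norm. This proves the second claim for $v\neq0$. For $v=0$ it follows from Theorem \ref{t:high}(1), since $\gamma>1$. Finally, $1/\gamma>1/2$ precisely when $\beta>\beta_c^{1/2}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} C.~Alves and S.~Popov. Conditional decoupling of random interlacements. \emph{ALEA} 15 (2018), 1027--1063.
\bibitem{BD} M.~Barma and D.~Dhar. Directed diffusion in a percolation network. \emph{J. Phys. C} 16 (1983), 1451--1458.
\bibitem{BCCR} G.~Ben Arous, M.~Cabezas, J.~\v{C}ern\'y and R.~Royfman. Randomly trapped random walks. \emph{Ann. Probab.} 43 (2015), 2405--2457.
\bibitem{BF} G.~Ben Arous and A.~Fribergh. Biased random walks on random graphs. In \emph{Probability and Statistical Physics in St.~Petersburg}, Proc. Sympos. Pure Math. 91 (2016), 99--153.
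\bibitem{BGP} N.~Berger, N.~Gantert and Y.~Peres. The speed of biased random walk on percolation clusters. \emph{Probab. Theory Related Fields} 126 (2003), 221--242.
\bibitem{Bo} A.~Bowditch. Non-Gaussian fluctuations of randomly trapped random walks. arXiv:1812.02369.
\bibitem{BC} A.~Bowditch and D.~Croydon. Biased random walk on supercritical percolation: anomalous fluctuations in the ballistic regime. arXiv:2110.02603.
\bibitem{FH} A.~Fribergh and A.~Hammond. Phase transition for the speed of the biased random walk on the supercritical percolation cluster. \emph{Comm. Pure Appl. Math.} 67 (2014), 173--245.
\bibitem{FH26} A.~Fribergh and A.~Hammond. Mass gap for finite connections in supercritical percolation. arXiv:2611.31981.
\bibitem{FP} A.~Fribergh and S.~Popov. Biased random walks on the interlacement set. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1341--1358.
\bibitem{GRS} S.~Goswami, P.-F.~Rodriguez and F.~Severo. On the radius of Gaussian free field excursion clusters. \emph{Ann. Probab.} 50 (2022), 1675--1724.
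\bibitem{LL} G.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{PT} S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17 (2015), 2545--2593.
\bibitem{Pr} A.~Pr\'evost. First passage percolation, local uniqueness for interlacements and capacity of random walk. \emph{Comm. Math. Phys.} 406 (2025).
\bibitem{Sz03} A.-S.~Sznitman. On the anisotropic walk on the supercritical percolation cluster. \emph{Comm. Math. Phys.} 240 (2003), 123--148.
\bibitem{Sz10} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010), 2039--2087.
\end{thebibliography}
\end{document}
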